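\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newenvironment{proof}{\textit{Proof.}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Note}{\textit{Note.}\hspace{0.5em}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dG}{\rmd\Gamma}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tH}{\widetilde{H}}
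\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\title{Asymptotic Completeness for a Particle\\ on a Dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove asymptotic completeness, at all energies and all coupling strengths, for a quantum particle that moves along a line or plane and is coupled to a massive boson field in the surrounding space. No fibre operator has singular continuous spectrum, and all eigenvalues, embedded or not, lie on countably many analytic mass shells.

MSC-class: 81U10, 81T10, 47A10, 47A40.

keywords: essential spectrum, surface states, Nelson model, dispersive multi-body scattering
\end{abstract}

\section{Introduction}

Davies \cite{D} showed that the essential spectrum of a periodic Schr\"odinger operator with a dislocation can be divided according to the regions at infinity that produce it, and that the same is true of multi-body operators. His decomposition concerns sets of energies. Behind it lies the expectation that every \emph{state} eventually separates into a part that travels along the dislocation and parts that escape into the bulk. For one particle, theorems of this kind go back to \cite{DS}. For many particles there is a serious obstacle. A bound cluster need not have a quadratic, or even convex, dispersion law, and if its energy is embedded in the continuum the law is not known to be smooth. The multi-body methods of \cite{SS,Graf} then cease to apply.

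In this paper we overcome the obstacle for the massive Nelson Hamiltonian
\begin{equation}
H=-\Delta_x+W(x)+\dG(\om)+a(g_x)+a^\ast(g_x),\label{H}
\end{equation}
in which the bosons move in $\R^d$ and the particle moves in a subspace $\R^m$ with $1\leq m<d$. If $m=1$ the potential $W$ may be any bounded periodic function; otherwise we assume rotational symmetry. The particle recoils, and the number of bosons is unrestricted. Theorem~\ref{main} states that every state is a superposition of states consisting of a dressed particle and freely escaping bosons. No smallness condition is imposed, and nothing is assumed about eigenvalues or thresholds. We emphasize that the proof needs one direction in which the particle cannot move. It does not settle the case $m=d$.

For a particle confined in every direction, completeness is due to Derezi\'nski and G\'erard \cite{DG}. The results known to us for a moving particle concern $m=d$ and all involve a restriction: small coupling and low velocity in \cite{FGS}, at most one boson in \cite{GMR}, and energies below the two-boson threshold in the work of M{\o}ller and Rasmussen \cite{MR} and Dybalski and M{\o}ller \cite{DM}, which is the closest to ours. The passage beyond that threshold is posed as a problem in \cite{DM}. See \cite{DFS,DuS} for perturbative spectral results, including a model with transverse field directions, and \cite{EMR} for embedded mass shells of two-body systems.

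We do not use a Mourre estimate. Our starting point is that the transverse kinetic energy $u$ of a boson can take any positive value without affecting the recoil. If a state does not radiate, the source of the field must therefore have no frequencies in an entire half-line. This gives analyticity in time, which we play off against the finite speed of the particle, in the manner of Reeh and Schlieder \cite{RS} and Hegerfeldt \cite{Heg}.

Section~\ref{fock} contains standard material. In Sections~\ref{cont} and \ref{embed} we show that every eigenvalue is related to a Fredholm problem, and in Section~\ref{shells} we deduce that the mass shells are analytic and the thresholds countable. Section~\ref{nonrad} proves that bosons which fail to escape have, on average, the velocity of the particle. The two halves of the argument are combined in Section~\ref{scat}.

\section{Some Fock space theory\label{fock}}

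We write boson momenta as $(\ka,q)\in\R^m\times\R^{d-m}$ and put $\om=(|\ka|^2+|q|^2+\mu^2)^{1/2}$ and $g_x=\rme^{-i\ka\cdot x}g$. The operator (\ref{H}) acts in $\cH=L^2(\R^m)\otimes\Gamma(L^2(\R^d))$, where $\Gamma$ denotes the symmetric Fock space. We assume the following throughout.

\begin{description}
\item[Hypothesis 1] We have $\mu>0$, and $g\in L^2(\R^d)$ is continuous and nowhere zero.
\item[Hypothesis 2] Either $m=1$ and $W$ is real, bounded and periodic, or $m\geq2$, $W=0$ and $g$ is invariant under orthogonal transformations of $\ka$.
\end{description}

For $n\geq1$ put $\om_n(p)=(|p|^2+n^2\mu^2)^{1/2}=n\om_1(p/n)$, so that
\begin{equation}
\om_{n+1}(p)=\min_\ka\{\om_n(p-\ka)+\om_1(\ka)\}.\label{conv}
\end{equation}
Let $u=\om-\om_1(\ka)$. The functions in $L^2(\R^d)$ of the form $f(\ka,u)g$ make up a closed subspace $\h$ that reduces $\ka$ and $\om$ and contains every $g_x$. Bosons in $\h^\perp$ do not interact, and every sector containing one of them has absolutely continuous spectrum at fixed total momentum, because of the variable $u$. It is therefore enough to prove our results with $\h$ as the one-boson space.

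From now on $k=(\ka,u)$ and $\om(k)=\om_1(\ka)+u$. Using polar coordinates in $q$ we identify $\h$ with $L^2(\R^m\times(0,\infty),\rmd k)$ in such a way that $g$ becomes
\begin{equation}
v(k)=v_0(\ka,u)\,u^{(\alpha-1)/2},\qquad \alpha=(d-m)/2>0,\label{v}
\end{equation}
where $v_0$ is continuous and strictly positive on $\R^m\times[0,\infty)$.

Put $K=\dG(\ka)$ and $N=\dG(1)$. Conjugation by $\rme^{ix\cdot K}$, followed by the Bloch or Fourier transform, turns $H$ into a direct integral of the operators
\[
H(p)=|D+p-K|^2+W+\dG(\om)+a(v)+a^\ast(v).
\]
If $m=1$ these act in $\cF=L^2({\bf T})\otimes\Gamma(\h)$, where ${\bf T}$ is the period cell and $D=-i\,\rmd/\rmd x$. Otherwise $\cF=\Gamma(\h)$ and $D=0$. They are defined for all $p\in\R^m$, with a common domain and a common form domain $\cQ$. The velocity of the particle is $V(p)=2(D+p-K)$, and
\begin{equation}
H(p+h)=H(p)+h\cdot V(p)+|h|^2.\label{shift}
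\end{equation}
After adding a constant to $W$ we have, uniformly in $p$,
\begin{equation}
H(p)\geq 1+c\left(|V(p)|^2+\dG(\om)\right),\qquad \|N^rH(p)^{-r}\|\leq C_r.\label{bounds}
\end{equation}
The second bound follows by the usual induction from the fact that $[N^r,H(p)]$ is bounded relative to $N^{r-1/2}$; compare \cite[Section~3]{DG}.

We regard $(a\chi)(k)=a(k)\chi$ as defining a bounded map $a:\cQ\to L^2(\rmd k;\cF)$, and similarly for $a^r\chi=a(k_1)\cdots a(k_r)\chi$. Let $\hH_r$ be the operator that acts at $(k_1,\ldots,k_r)$ as $H(p-\sum\ka_i)+\sum\om(k_i)$, and put $\hH=\hH_1$. The commutation relations give the pull-through formulae
\begin{gather}
\hH_ra^r=a^rH(p)-\sum_{i}v(k_i)\prod_{j\not=i}a(k_j),\label{pull}\\
\rme^{it\hH}a\,\rme^{-itH(p)}\chi=a\chi-i\int_0^t\rme^{is\hH}v\,\rme^{-isH(p)}\chi\,\rmd s .\label{duh}
\end{gather}

\begin{lemma}\label{compact}
Every projection $\Pi$ on $\h$ satisfies $\|(1-\Gamma(\Pi))\chi\|\leq\|(1-\Pi)a\chi\|$. A bounded subset of $\cQ$ is relatively compact in $\cF$ if the right-hand side can be made uniformly small on it with $\Pi$ of finite rank.
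\end{lemma}

\begin{proof}
We have $1-\Gamma(\Pi)\leq\dG(1-\Pi)$ and $N+|D|\leq CH(0)$. If $\Pi$ has finite rank then so does the projection $\Gamma(\Pi)\one(N+|D|\leq n)$.
\end{proof}

For non-real $\ze$ we define
\[
C^\chi(\ka,\ze)=i\int_0^{\pm\infty}\rme^{is(H(p-\ka)+\om_1(\ka)+\ze)}\rme^{-isH(p)}\chi\,\rmd s,
\]
the sign being that of $\Im\ze$. Its norm is at most $\|\chi\|/|\Im\ze|$. An analytic function with such a bound continues across any real interval on which its two distributional boundary values agree. It vanishes in a half-plane if its boundary value vanishes on an interval.

\begin{lemma}\label{Apm}
For $\chi\in\cQ$ the left-hand side of (\ref{duh}) has weak limits $A_\pm\chi$ as $t\to\pm\infty$. The operators $A_\pm=A_\pm(p)$ intertwine $H(p)$ with $\hH$ and vanish on the singular subspace of $H(p)$. Moreover, as weak limits in $L^2(\rmd k;\cF)$,
\begin{equation}
v\,C^\chi(\ka,u\pm i0)=a\chi-A_\pm\chi.\label{bv}
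\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of (\ref{duh}) is bounded in $t$. If we pair the integrand with $(f/v)\otimes\phi$, where $f\in C_c^\infty(\R^m\times(0,\infty))$, then integration by parts in $u$ shows that the result is $O(s^{-2})$. Hence the limits exist, and (\ref{bv}) follows by taking Abel means. The intertwining is immediate. Finally $\hH$ is absolutely continuous, because it is the sum of $u$ and an operator acting on the other variables.
\end{proof}

Let $\cH_0$ be the space of vectors in $\cH$ of bounded energy, that is, with bounded spectral support for $H$. Let $\cK_\pm$ be the closure of the set of $\Psi\in\cH_0$ such that $A_\pm(p)\Psi(p)=0$ for almost all $p$. The following argument is well known \cite{HK,DG}.

\begin{theorem}\label{wave}
The limits
\[
a^\ast_\pm(f)=\lim_{t\to\pm\infty}\rme^{itH}a^\ast(\rme^{-it\om}f)\rme^{-itH}
\]
exist strongly on $\cH_0$. The formula
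\[
\Omega_\pm\left(\Psi\otimes a^\ast(f_1)\cdots a^\ast(f_n)|0\rangle\right)=a_\pm^\ast(f_1)\cdots a_\pm^\ast(f_n)\Psi
\]
defines unitary operators from $\cK_\pm\otimes\Gamma(\h)$ onto $\cH$, which intertwine $H\otimes1+1\otimes\dG(\om)$ with $H$.
\end{theorem}

\begin{proof}
If $vf\in C_c^\infty$ then $\langle\rme^{-it\om}f,\rme^{-i\ka\cdot x}v\rangle=O(t^{-2})$ uniformly in $x$. Cook's method and a density argument give the limits, and also the corresponding annihilation operators $a_\pm(f)$. These satisfy the canonical commutation relations and $\rme^{itH}a_\pm(f)\rme^{-itH}=a_\pm(\rme^{it\om}f)$. If $f$ has compact support it follows that $a_\pm(f)$ and $a_\pm^\ast(f)$ preserve $\cH_0$, and that $a_\pm(f)$ lowers the energy by at least $\mu$. The identity $a(k)\rme^{ix\cdot K}=\rme^{i\ka\cdot x}\rme^{ix\cdot K}a(k)$ shows that the common kernel of the $a_\pm(f)$ is $\cK_\pm\cap\cH_0$. Therefore $\Omega_\pm$ is an isometric intertwiner.

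If it is not onto, there is a non-zero $\Psi\in\cH_0$ orthogonal to its range. A longest non-zero product $\Psi'=a_\pm(f_n)\cdots a_\pm(f_1)\Psi$ lies in $\cK_\pm$. But then $\|\Psi'\|^2=\langle\Psi,a_\pm^\ast(f_1)\cdots a_\pm^\ast(f_n)\Psi'\rangle=0$.
\end{proof}

Our task is thus to prove that a vector of bounded energy annihilated by $A_+(p)$ lies in the closed span of the eigenvectors of $H(p)$.

\section{Analytic continuation\label{cont}}

The first lemma is an instance of Bernstein's theorem on separately analytic functions; see \cite{Sic}. It is important that the conclusion holds near the vertices of $Q$.

\begin{lemma}\label{cross}
Let $\cY$ be a closed subspace of $\cF$, let $Q\subset\R^m$ be a closed non-degenerate parallelepiped and let $0<r\leq1$. Suppose that $\one(|H(p)-e|<r)\cY=0$ for all $p$ in the interior of $Q$. Then $(H(p)-z)^{-1}|_\cY$ extends to a bounded analytic function on a complex neighbourhood of $Q\times\{e\}$. The bound and the width of the neighbourhood are uniform under translations of $Q$ and for $e$ bounded above. In particular there exists $r'>0$ such that $\one(|H(p)-e|<r')\cY=0$ for all real $p$ near $Q$.
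\end{lemma}

\begin{proof}
Put $z_0=e+ir/4$ and $F_j(p)=(H(p)-z_0)^{-j-1}|_\cY$. By (\ref{shift}) and (\ref{bounds}) these functions are analytic in a tube $|\Im p|<cr$, where $\|F_j\|\leq(8/r)^{j+1}$. On $Q$ we have $\|F_j\|\leq r^{-j-1}$. The two-constants theorem, applied successively along each edge direction of $Q$, gives $\|F_j\|\leq(2/r)^{j+1}$ on a convex complex neighbourhood of $Q$ that does not depend on $j$. There the series $\sum F_j(p)(z-z_0)^j$ converges uniformly for $|z-e|<r/8$. If $z$ is not real its sum equals the resolvent for $p\in Q$, and hence for real $p$ near $Q$. The last statement follows from Stone's formula.
\end{proof}

Given $(p_1,e_1)\in\R^{m+1}$ we put
\begin{align*}
\cY(p_1,e_1)&=\{y\in\cF:\one(H(p)<e_1-\om_1(p_1-p))y=0\mbox{ for all }p\},\\
\Delta(p_1,e_1)&=\{(p,e):e+|p-p_1|<e_1\}.
\end{align*}
If $(p,e)\in\Delta$ then the spectral measure of any $y\in\cY$ for $H(p-\ka)+\om(k)-e$ is supported above $e_1-e-|p-p_1|>0$. We may therefore define
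\[
G_{p,e}(k)=(H(p-\ka)+\om(k)-e)^{-1}|_\cY
\]
by the spectral theorem, and then
\[
\Theta(p,e)y=\left((H(p)-e)y,\ ay+vG_{p,e}y\right)\in\cF\oplus L^2(\rmd k;\cF).
\]
The domain of $\Theta$ is $\cY\cap{\rm Dom}(H(0))$, with the graph norm.

\begin{lemma}\label{fred}
Each $\Theta(p,e)$ has closed range and finite-dimensional kernel. The set $\cZ=\cZ(p_1,e_1)$ of points at which the kernel is non-zero is a closed real-analytic subset of $\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cross}, $G_{p,e}(k)$ is norm continuous in $k$, and is bounded and analytic in $(p,e)$, locally in $\Delta$ and uniformly in $k$. So $\Theta$ is an analytic family, and $vG_{p,e}$ is an $L^2$ limit of operator-valued step functions. If $y_j$ is bounded and $\Theta y_j\to0$ then Lemma~\ref{compact} provides a subsequence converging in $\cF$. The first component of $\Theta$ shows that it converges in the graph norm. This proves the first statement. It follows that $\Theta^\ast\Theta$ is a real-analytic family of self-adjoint Fredholm operators, so $\cZ$ is locally the zero set of the determinant of a finite Schur complement.
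\end{proof}

\section{Embedded eigenvalues\label{embed}}

In this section we fix a non-zero $\psi$ with $H(P)\psi=E\psi$. Put $\cD_0=\{\psi\}$ and
\[
\cD_n=\{\rme^{-i\tau H(p)}\chi:\chi\in\cD_{n-1},\ \tau\in\R,\ p\in\R^m\}.
\]
Let $S_n$ be the closed linear span of $\cD_n$. For $n\geq1$ let $S_n(p)\subseteq S_n$ be the smallest closed subspace that contains $S_{n-1}$ and reduces $H(p)$, and let $\lambda_n(p)$ be the bottom of the spectrum of $H(p)$ in $S_n(p)$.

\begin{lemma}\label{nest}
For all $n\geq1$ and all $p$ we have
\begin{equation}
\lambda_n(p)+\om_n(P-p)\geq E.\label{edge}
\end{equation}
If $y\in S_n(p)\cap\cQ$ then $(ay)(k)\in S_{n+1}(p-\ka)$ for almost all $k$.
\end{lemma}

\begin{proof}
By (\ref{pull}) we have $(\hH-E)a\psi=-v\psi$, so
\[
\int_0^\infty v(k)^2\|(H(P-\ka)+\om_1(\ka)+u-E)^{-1}\psi\|^2\,\rmd u<\infty
\]
for almost all $\ka$. Since $v$ is locally bounded below, the spectral measure of $\psi$ for $H(P-\ka)$ has no mass below $E-\om_1(\ka)$. This extends to all $\ka$ by continuity, and proves (\ref{edge}) for $n=1$.

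We claim that every $\chi\in\cD_n$ satisfies $a\chi=vF_\chi(\ka,u)$, where $F_\chi(\ka,\ze)$ is continuous, analytic for $\ze\in\C\backslash(-\infty,0]$, and takes values in $S_{n+1}$. For $\psi$ we take $F_\psi=-(H(P-\ka)+\om_1(\ka)+\ze-E)^{-1}\psi$. If $\chi\in\cD_{n-1}$ and $y=\rme^{-i\tau H(p)}\chi$ then (\ref{duh}) allows us to take
\[
F_y=\rme^{-i\tau X}\Big\{F_\chi-i\int_0^\tau\rme^{isX}\rme^{-isH(p)}\chi\,\rmd s\Big\},\qquad X=H(p-\ka)+\om_1(\ka)+\ze .
\]
This lies in $S_{n+1}(p-\ka)$, and the claim follows. So does the second statement of the lemma, because such $y$ span a form core for $H(p)$ in $S_n(p)$.

Now assume (\ref{edge}) for $n$. Fix $\chi\in\cD_{n-1}$, $p'\in\R^m$ and $\delta>0$, and put
\[
\lambda=E-\om_n(P-p'),\qquad \Pi(\ka)=\one\left(H(p'-\ka)+\om_1(\ka)<\lambda-\delta\right).
\]
We apply Lemma~\ref{Apm} at $p'$. The spectral support of $\chi$ for $H(p')$ lies in $[\lambda,\infty)$, and hence so does that of $A_\pm\chi$ for $\hH$. Therefore $\Pi A_\pm\chi=0$ for $0<u<\delta$. Given $f\in C_c(\R^m)$, it follows from (\ref{bv}) that
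\[
\int f(\ka)\Pi(\ka)\{C^\chi(\ka,\ze)-F_\chi(\ka,\ze)\}\,\rmd\ka
\]
has zero boundary values on $(0,\delta)$ from both sides, so it vanishes for all non-real $\ze$. Thus $\int f\Pi C^\chi\,\rmd\ka$ continues analytically across $(0,\infty)$. It also continues across $(-\infty,\delta)$, because in each half-plane it is the Laplace transform of
\[
s\mapsto\int f(\ka)\Pi(\ka)\rme^{is(H(p'-\ka)+\om_1(\ka))}\rme^{-isH(p')}\chi\,\rmd\ka,
\]
whose frequencies lie in $(-\infty,-\delta]$. This bounded function therefore has zero Fourier transform. We deduce that $\Pi(\ka)\rme^{-isH(p')}\chi=0$ for almost all $\ka$, and then for all $\ka$ by continuity.

Fix $p$ and put $\Pi_0=\one(H(p)<E-\om_{n+1}(P-p)-2\delta)$. By (\ref{conv}) we have proved that $\Pi_0(H(p')-z)^{-1}\chi=0$ for all non-real $z$ and all $p'$ in a non-empty open set. By analyticity this holds for every $p'$. Hence $\Pi_0S_n=0$, and (\ref{edge}) follows for $n+1$ on letting $\delta\to0$.
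\end{proof}

\begin{lemma}\label{touch}
There is a rational point $(p_1,e_1)$ such that $\cZ=\cZ(p_1,e_1)$ has one of the following properties.
\begin{enumerate}
\item[(i)] $(P,E)\in\cZ$.
\item[(ii)] There exist $n\geq1$ and $(p_0,e_0)\in\cZ$ with $e_0+\om_n(P-p_0)=E$. For every non-empty open cone with vertex $p_0$, there are points $(p,e)\in\cZ$ converging to $(p_0,e_0)$ such that $p\not=p_0$ lies in the cone and $e+\om_n(P-p)\geq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq1$ the numbers $\gamma_n=\inf_p\{\lambda_n(p)+\om_n(P-p)\}$ satisfy $\gamma_n\geq\max(E,n\mu)$. Let $n$ be the largest index for which $\gamma_n=E$, and let $(p_0,e_0)$ be a limit point of $(p,\lambda_n(p))$ along a minimizing sequence. If there is no such index put $n=0$ and $(p_0,e_0)=(P,E)$. In both cases $\delta=\gamma_{n+1}-E$ is positive, and (\ref{conv}) gives
\[
\lambda_{n+1}(p)\geq e_0+\delta-\om_1(p_0-p)
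\]
for all $p$. We may therefore choose a rational $(p_1,e_1)$ with $S_n\subseteq\cY$ and $(p_0,e_0)\in\Delta$. If $n=0$ then $\Theta(P,E)\psi=0$ and (i) holds.

Suppose that $n\geq1$, and let $\Sigma$ be the set of $(p,e)\in\Delta$ such that $e$ lies in the spectrum of $H(p)$ in $S_n(p)$. Given such a point, choose unit vectors $y_j\in S_n(p)$ whose spectral supports shrink to $e$. Then
\[
(\hH-e)ay_j+vy_j=a(H(p)-e)y_j\to0.
\]
By Lemma~\ref{nest} both $ay_j$ and $vy_j$ take values in $S_{n+1}(p-\ka)$, where $\hH-e$ has a positive lower bound independent of $k$. So $\Theta(p,e)y_j\to0$, and Lemma~\ref{fred} implies that $\Sigma\subseteq\cZ$. The point $(p_0,e_0)$ lies in the closure of $\Sigma$, and hence in $\cZ$.

By (\ref{edge}) every point of $\Sigma$ satisfies $e+\om_n(P-p)\geq E$. If $\Sigma$ did not accumulate at $(p_0,e_0)$ within some cone, we could apply Lemma~\ref{cross} to $S_{n-1}$ and a small parallelepiped in that cone with vertex $p_0$. It would follow that $\Sigma$ misses a whole neighbourhood of $(p_0,e_0)$, which is false.
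\end{proof}

\section{Mass shells and thresholds\label{shells}}

We keep track of momentum, energy and velocity together. If $m=1$ let $\cL$ be the class of subsets of $\R^3$ that can be covered by countably many vertical lines $\{(p,e)\}\times\R$ and lifted graphs $\{(p,e(p),e'(p))\}$, where $e(\cdot)$ is real-analytic on an open interval. If $m\geq2$ let $\cL$ consist of the subsets of sets
\[
\{(\rho\theta,e,w\theta):(\rho,e,w)\in L,\ \theta\in\R^m,\ |\theta|=1\},
\]
where $L$ belongs to the class just defined. In either case a set in $\cL$ contains only countably many values of $e$ for each $p$.

The addition of a boson with velocity $w$, where $|w|<1$, is described by the map
\[
\Phi(p,e,w)=(p+\ka,\,e+\om_1(\ka),\,w),\qquad \nabla\om_1(\ka)=w.
\]

\begin{lemma}\label{closure}
The class $\cL$ is closed under countable unions, under $\Phi$, and under taking the convex hull in $w$ for each $(p,e)$.
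\end{lemma}

\begin{proof}
Let $m=1$. Vertical lines and lifted graphs are analytic curves on which $\rmd e=w\,\rmd p$, and $\Phi$ preserves this relation. On any such curve either $p$ is constant, in which case so is $e$, or $\rmd p$ has isolated zeros, between which the curve is a lifted graph. Two graphs can meet with different slopes only at isolated points, so convex hulls require only countably many further vertical lines. The case $m\geq2$ follows, because all velocities over $p\not=0$ are parallel to $p$, while only countably many energies lie over $p=0$.
\end{proof}

\begin{theorem}\label{shell}
The set
\[
\cV_0=\{(p,e,\langle\phi,V(p)\phi\rangle):H(p)\phi=e\phi,\ \|\phi\|=1\}
\]
belongs to $\cL$. In particular all eigenvalues of all the operators $H(p)$ lie on the graphs of countably many analytic functions of $p$ (of $|p|$ if $m\geq2$), each defined on an interval.
\end{theorem}

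\begin{proof}
Put $\rho=p$ if $m=1$ and $\rho=|p|$ otherwise. Eigenvectors $\phi$ and $\phi'$ at $(p,e)$ and $(p',e')$ satisfy
\begin{equation}
(e'-e-|p'-p|^2)\langle\phi',\phi\rangle=(p'-p)\cdot\langle\phi',V(p)\phi\rangle.\label{FH}
\end{equation}
If $m\geq2$ and $p\not=0$, we take $\phi'$ to be a small rotation of $\phi$ and find that $\langle\phi,V\phi\rangle$ is parallel to $p$. Next let $e(\rho)$ be analytic and let $p$ vary on a fixed ray. We claim that for all but countably many $\rho$, every normalized eigenvector with eigenvalue $e(\rho)$ has velocity $\rmd e/\rmd\rho$ along the ray. If not, choose an offending $\phi$ for each of uncountably many $\rho$. By separability one pair $(\rho,\phi)$ is a limit of the others, and this contradicts (\ref{FH}). It is therefore enough to prove that the pairs $(P,E)$, with $E$ an eigenvalue of $H(P)$, lie in the projection of one set in $\cL$.

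Consider the countably many sets $\cZ\cap B$, where $(p_1,e_1)$ is rational and $B\subset\Delta$ is a closed rational ball. The image $\cZ'$ of such a set in the $(\rho,e)$ plane is compact and subanalytic. Its vertical sections are countable, since they consist of eigenvalues. So it consists of finitely many exceptional points and finitely many disjoint analytic graphs joining them \cite{BM}. We count the points with $\rho=0$ as exceptional. The graphs have bounded slope, by the claim and (\ref{bounds}). The lifts of all these graphs, with the vertical lines over all the exceptional points, define a set $\cV'\in\cL$.

In case (i) of Lemma~\ref{touch}, $(P,E)$ lies in the projection of $\cV'$. In case (ii) choose $B$ with $(p_0,e_0)$ in its interior and put $w=(\nabla\om_n)(P-p_0)$. Then $(P,E,w)=\Phi^n(p_0,e_0,w)$, and by Lemma~\ref{closure} we need only show that $(p_0,e_0,w)\in\cV'$. In every cone with vertex $p_0$ there is a sequence in $\cZ$ along which
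\begin{equation}
e-e_0\geq w\cdot(p-p_0)-O(|p-p_0|^2).\label{cone}
\end{equation}
If $(\rho_0,e_0)$ is not exceptional then $e=e(\rho)$ on these sequences, and (\ref{cone}) forces $w$ to be the gradient of $e(\rho)$ at $p_0$. If it is exceptional there is nothing to prove unless $m\geq2$ and $p_0\not=0$, when $w$ must be shown to be parallel to $p_0$. This follows from (\ref{cone}) and $|e-e_0|\leq C|\rho-\rho_0|$, by using narrow cones around the directions orthogonal to $p_0$.
\end{proof}

Let $\cV$ be the smallest set that contains $\cV_0$, is invariant under $\Phi$, and is convex in $w$ for each $(p,e)$. It is obtained from $\cV_0$ in countably many steps, so $\cV\in\cL$. Hence the set of eigenvalues and thresholds
\[
{\cal T}(P)=\{E:(P,E,w)\in\cV\mbox{ for some }w\}
\]
is countable for every $P$.

\section{States that do not radiate\label{nonrad}}

In this section we fix $P$ and a vector $\psi$ whose spectral support for $H(P)$ lies in $[0,E_1]$, and we assume that $A_+\psi=0$. We make no assumption about $A_-\psi$. Put
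\[
\psi_t=\rme^{-itH(P)}\psi,\qquad Y^r_t=a^r\psi_t,\qquad Y_t=Y^1_t,\qquad C_t=C^{\psi_t}.
\]
When acting on $Y^r_t$, the symbol $V$ stands for $V(P-\sum\ka_i)$. By (\ref{bounds}) and (\ref{pull}) the norms of $N^jY^r_t$, $\hH_rY^r_t$ and $VY^r_t$ are bounded uniformly in $t$. The letter $\Lambda$ denotes an arbitrary compact subset of $\R^m$.

By (\ref{bv}) we have $vC_t(\ka,u+i0)=Y_t$, and the jump of $C_t$ across $(0,\infty)$ is $j_t=v^{-1}\rme^{-it\hH}A_-\psi$. So if $I\subset(0,\infty)$ is a compact interval and
\[
B^I_t(\ka,\ze)=\frac{1}{2\pi i}\int_I\frac{j_t(\ka,u')}{u'-\ze}\,\rmd u',
\]
then $C_t-B^I_t$ continues analytically across the interior of $I$, as a function with values in $L^2(\Lambda;\cF)$.

Our first lemma says that a boson can be far from the particle at late times only if $u$ is small.

\begin{lemma}\label{tight}
Given $\eps,\eta>0$ there is a finite rank projection $\Pi\leq\one(u>\eps)$ on $\h$ such that $\|(\one(u>\eps)-\Pi)Y_t\|\leq\eta$ for all large positive $t$.
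\end{lemma}

\begin{proof}
Since $\|\om^{1/2}Y_t\|$ is bounded we may restrict $k$ to a set $\Lambda\times[\eps,b]$. Choose $0<z_1<\eps$ and $z_2>b$, and an interval $I$ with $z_1,z_2$ in its interior. Apart from a unitary factor independent of $u'$, the function $j_t$ equals $\rme^{-itu'}j_0$. As $t\to+\infty$ we therefore have $B^I_t(\cdot,\ze)\to0$ in $L^2(\Lambda;\cF)$ for non-real $\ze$, and $B^I_t(\ka,u+i0)\to0$ in $L^2(\Lambda\times\R;\cF)$.

Apply Cauchy's formula to $(\ze-z_1)(\ze-z_2)(C_t-B^I_t)$ on the circle with diameter $[z_1,z_2]$. By dominated convergence $Y_t/v$ is asymptotically equal to the contribution of $C_t$ to the contour integral. That contribution is equicontinuous in $k$, uniformly in $t$, because
\[
\|(\rme^{isH(p)}-\rme^{isH(p')})\psi_t\|\leq C|s|\,|p-p'|
\]
for bounded $p,p'$. So we may take $\Pi$ to project onto the products of $v$ with the step functions of a sufficiently fine partition.
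\end{proof}

We write $\|Z\|_T^2=T^{-1}\int_0^T\|Z_t\|^2\,\rmd t$ and $\tH=\hH_r-\sum u_i$. For $b,\eps\in(0,1)$ and $T\geq1$ let $R$ be the characteristic function of the set
\[
\ka_1,\ldots,\ka_r\in\Lambda,\qquad u_1<\cdots<u_r,\qquad b/T\leq u_r\leq\eps .
\]
The next lemma says that bosons are not emitted or absorbed appreciably in times much shorter than $1/u$.

\begin{lemma}\label{slow}
If $\eps\leq\delta\leq b$ and $s=\tau\delta/u_r$, where $0\leq\tau\leq1$, then
\begin{equation}
\|R(Y^r_{t+s}-\rme^{-is\tH}Y^r_t)\|_T\leq C(\delta+\delta^{\alpha/2}).\label{slow1}
\end{equation}
Moreover
\begin{equation}
\limsup_{T\to\infty}\|\one(\ka\in\Lambda,\ u\leq\delta/T)Y_t\|_T\leq C(\delta+\delta^{\alpha/2}).\label{slow2}
\end{equation}
The constants depend only on $\psi$, $r$ and $\Lambda$.
\end{lemma}

\begin{proof}
Put $X_t=Y^r_t/\prod v(k_i)$ and ${\bf u}=(u_1,\ldots,u_r)$, and suppress the $\ka_i$. By (\ref{pull}), $(i\partial_t-\hH_r)X_t$ is a sum of $r$ terms, of which the $i$th does not depend on $u_i$. For $S\subseteq\{1,\ldots,r\}$ let ${\bf u}^S$ be obtained by replacing $u_i$ with $u_i/\delta$ for all $i\in S$. If we evaluate at ${\bf u}^S$ and sum with the signs $(-1)^{|S|}$, all $r$ terms cancel. Since $\tH$ does not depend on ${\bf u}$, integration in time gives the pointwise bound
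\begin{align*}
\|X_{t+s}({\bf u})-\rme^{-is\tH}X_t({\bf u})\|\leq{}&\sum_{S\not=\varnothing}\left(\|X_{t+s}({\bf u}^S)\|+\|X_t({\bf u}^S)\|\right)\\
&+\sum_S\Big(\sum_iu^S_i\Big)\int_0^s\|X_{t+s'}({\bf u}^S)\|\,\rmd s'.
\end{align*}
By (\ref{v}) the substitution $u'=u/\delta\leq1$ gives $v(\ka,u)^2\,\rmd u\leq C\delta^\alpha v(\ka,u')^2\,\rmd u'$. In (\ref{slow1}) we have $s\leq T$ and $s\sum u_i^S\leq r$. Integrating first in $t$, we see that each term with $S\not=\varnothing$ contributes $O(\delta^{\alpha/2})$. The term with $S=\varnothing$ contributes $O(\delta)$. For (\ref{slow2}) we use the same bound with $r=1$, $t=0$ and $0\leq s\leq T$, and note that $\one(u\leq\delta/T)Y_0\to0$.
\end{proof}

We now come to the Reeh--Schlieder argument. In position space it says that the distance between a boson and the particle, measured along $\R^m$, is much less than $1/u$.

\begin{lemma}\label{RSlemma}
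Let $r=1$ and fix $\Lambda$, $b$ and $h\in\R^m$. Then
\[
\lim_{\eps\to0}\,\sup_{T\geq1}\|R\{Y_t(\ka+uh,u)-Y_t(\ka,u)\}\|_T=0.
\]
\end{lemma}

\begin{proof}
Take arbitrary sequences $\eps=\eps_l\to0$ and $T=T_l\geq1$. Put $\rmd\nu=T(T^2+t^2)^{-1}\rmd t$ and let ${\cal X}_l$ be the space $L^2(\rmd\nu\,\rmd k;\cF)$, with $u$ restricted to $[b/T,\eps]$. The translations $\ka\mapsto\ka+\tau uh$ define a unitary group $U_\tau$ on ${\cal X}_l$. Choose $\xi\in C_c^\infty(\R^m)$ equal to $1$ near $\Lambda$, and for $\Re\ze>1/2$ put
\[
Z^\ze=\xi(\ka)u^{(\alpha-1)/2}C_t(\ka,u\ze),\qquad B^\ze=\xi(\ka)u^{(\alpha-1)/2}B_t^{[u/2,1]}(\ka,u\ze).
\]
We estimate these two functions separately.

\textbf{(a)} The function $f=\xi u^{(\alpha-1)/2}j_t\one(u\leq1)$ is square integrable in $k$, and its pointwise norm does not depend on $t$. We obtain $2\pi iB^\ze$ by applying to $f$ the kernel
\[
\one(u'>u/2)\,(u/u')^{(\alpha-1)/2}(u'-u\ze)^{-1}.
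\]
For non-real $\ze$ this is bounded by $C(1+|\ze|/|\Im\ze|)$ times the kernel $\one(u'>u/2)(u/u')^{(\alpha-1)/2}/u'$, which defines a bounded operator on $L^2(0,\infty)$ by Schur's test with the weight $u^{-1/2}$, because $\alpha>0$. So $B^\ze$ is dominated by a fixed $L^2$ function, and $\|B^\ze\|\to0$ as $l\to\infty$. The same conclusion holds for $\ze=1+i0$. Indeed, for $u\leq\eps$ the kernel then differs from $\one(u'<2\eps)(u'-u-i0)^{-1}$ by at most a multiple of the above majorant plus $C/\max(u,u')$, and $\|\one(u'<2\eps)f\|\to0$.

\textbf{(b)} Let ${\cal B}$ be the space of functions in $L^2(\rmd\nu;\cF)$ whose frequencies lie in $[-E_1,0]$. It contains $\psi_t$, and $Y_t(k)$ for almost all $k$. Translation by $s$ has norm at most $2(1+|s|/T)$ on ${\cal B}$. Since $\partial_t$ acts on ${\cal B}$ as convolution with a fixed Schwartz function, it is bounded uniformly in $T$. Put $L_\ka=H(P-\ka)+\om_1(\ka)-i\partial_t$. Taking the Laplace transform of $\rme^{isL_\ka}$ and using $uT\geq b$, we obtain
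\begin{equation}
u\|(L_\ka+u\ze)^{-1}\|\leq C(|\Im\ze|^{-1}+|\Im\ze|^{-2}).\label{res}
\end{equation}
Now $C_t(\ka,u\ze)=-(L_\ka+u\ze)^{-1}\psi_t$ and $(L_\ka+u)Y=-v\psi_t$, so
\[
vC_t(\ka,u\ze)=Y+(1-\ze)u(L_\ka+u\ze)^{-1}Y.
\]
Hence $\|Z^\ze\|\leq C(1+|\ze|)(1+|\Im\ze|^{-2})$, and $\|Z^\ze\|\leq C$ if $\ze=1+iy$ with $|y|\geq1$.

For such $\ze$, and $l$ so large that $\eps|\ze|\leq1$, the definition of $L_\ka$ and (\ref{res}) imply that $(L_\ka+u\ze)^{-1}H(P-\ka)$ has norm at most $C/(u|y|)$ for $\ka$ in the support of $\xi$. By (\ref{shift}) and (\ref{bounds}) the formula
\[
C_t(\ka+zh,u\ze)=\{1+(L_\ka+u\ze)^{-1}(L_{\ka+zh}-L_\ka)\}^{-1}C_t(\ka,u\ze)
\]
continues its left-hand side to complex $z$ with $|z|\leq cu|y|$, at the cost of a factor $2$ in the norm. Cauchy's inequalities now give, for each $n$,
\begin{equation}
\limsup_{l\to\infty}\|\partial_\tau^nU_\tau Z^{1+iy}\|\leq Cn!\,(c|y|)^{-n},\label{anvec}
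\end{equation}
since every derivative that falls on $\xi$ produces a factor $u\leq\eps$.

\textbf{(c)} The difference $Z^\ze-B^\ze$ is analytic for $\Re\ze>1/2$ and $|\ze|<1/\eps$, including real $\ze$. We multiply it by $((\ze-\ze_0)^2-1/16)^2$ and use Cauchy's formula on circles of radius $1/4$ with real centres $\ze_0$. The bounds in (a) and (b) then show that its norm is at most $C(1+|\ze|)$ for $\Re\ze\geq9/10$ and $|\ze|\leq1/(2\eps)$.

Pass to the Hilbert space ultraproduct of the ${\cal X}_l$ along any free ultrafilter. The differences define an analytic function $F(\ze)$ of linear growth on $\Re\ze>9/10$. By (a), $F(\ze)$ is represented by $Z^\ze$ for non-real $\ze$, and $F(1)$ by $\xi Y/v_0$. By (\ref{anvec}) the vectors $F(1+iy)$ with $|y|\geq1$ lie in the closed subspace on which $U_\tau$ is strongly continuous, and by analyticity so does every $F(\ze)$. Let $\Xi$ be the self-adjoint generator of $U_\tau$ on that subspace. Given $\eta>0$, we optimize over $n$ in (\ref{anvec}) and obtain
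\[
\|\one(|\Xi|>\eta)F(1+iy)\|\leq C\rme^{-c\eta|y|/2}.
\]
An analytic function of polynomial growth in a half-plane that decays exponentially on the boundary is identically zero. Therefore $\Xi F(1)=0$ and $U_1F(1)=F(1)$. Since $\xi/v_0$ is uniformly continuous for $u\leq1$, and $\rmd\nu\geq\rmd t/2T$ on $[0,T]$, the lemma follows.
\end{proof}

\begin{lemma}\label{virial}
For every $r\geq1$ and $G\in C_c(\R^{mr})$ the quantity
\[
\frac1T\int_0^T\!\int_{u_1<\cdots<u_r\leq\eps}G(\ka_1,\ldots,\ka_r)\,\langle Y^r_t,(\nabla\om_1(\ka_r)-V)Y^r_t\rangle\,\rmd k_1\cdots\rmd k_r\,\rmd t
\]
has a modulus whose upper limit as $T\to\infty$ tends to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We may assume that $G$ is real and supported in $\Lambda^r$. The inequality $\|a^{r-1}Z\|^2\leq\|Z\|\,\|N^{r-1}Z\|$ allows us to apply (\ref{slow2}) and Lemma~\ref{RSlemma} to the last variable of $Y^r$. In particular we may insert the factor $R$, with an error whose upper limit as $T\to\infty$ tends to $0$ with $b$.

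Fix a unit vector $\theta$ and put $J=\theta\cdot(\nabla\om_1(\ka_r)-V)$. Let $\eps\leq\delta\leq b$, and let a prime denote the replacement of $\ka_r$ by $\ka_r+u_r\theta/\delta$. By (\ref{shift}),
\[
\tH'-\tH=(u_r/\delta)\{J+O(\eps/\delta)\}.
\]
With $s=\tau\delta/u_r$ we deduce that
\[
\Big[\langle\rme^{-is\tH}Y^r_t,\rme^{-is\tH'}Y_t^{r\prime}\rangle\Big]_{\tau=0}^{\tau=1}=-i\int_0^1\langle\rme^{-is\tH}Y^r_t,\{J+O(\eps/\delta)\}\rme^{-is\tH'}Y_t^{r\prime}\rangle\,\rmd\tau.
\]
Multiply by $RG$, integrate over the momenta and average over $t\in[0,T]$. By (\ref{slow1}), and Lemma~\ref{RSlemma} applied with $2T$ and $2b$, both vectors in each inner product may be replaced by $Y^r_{t+s}$. The error is $O(\delta+\delta^{\alpha/2})+o(1)$ as $\eps\to0$, uniformly in $T$. On the right-hand side we make the replacements one at a time, letting $J$ act on the other vector, whose form norm is bounded.

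The left-hand side has now become real and the right-hand side imaginary, so each is bounded by the error. Since $s\leq\delta T/b$, replacing $t+s$ by $t$ costs a further $O(\delta/b)$. We finish by letting $T\to\infty$, $\eps\to0$, $\delta\to0$ and $b\to0$, in that order.
\end{proof}

\section{Application to scattering\label{scat}}

\begin{theorem}\label{vacua}
If $\psi$ has bounded energy for $H(P)$ and $A_+\psi=0$, then its spectral measure is carried by the countable set ${\cal T}(P)$.
\end{theorem}

\begin{proof}
We first construct the limiting distribution of the distant bosons. For $\chi\in\cF$ and $n\geq0$ put
\[
\chi^{n,\eps}(k_1,\ldots,k_n)=\Gamma(\one(u>\eps))(a^n\chi)(k_1,\ldots,k_n),\qquad u_1<\cdots<u_n\leq\eps.
\]
This is the component of $\chi$ in which exactly $n$ bosons have $u\leq\eps$, so $\sum_n\|\chi^{n,\eps}\|^2=\|\chi\|^2$. We apply this to
\[
\chi_E=(2\pi T)^{-1/2}\int_0^T\rme^{itE}\psi_t\,\rmd t.
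\]
By Plancherel's theorem, integrating a quadratic expression in $\chi_E$ over $E$ is the same as averaging it over $t$. By the spectral theorem, for bounded continuous $f$ and every $j$,
\begin{equation}
\lim_{T\to\infty}\int\|H(P)^j\{f(E)-f(H(P))\}\chi_E\|^2\,\rmd E=0.\label{fejer}
\end{equation}
Define measures on $\R\times\R^{mn}$, with values in the positive trace class operators on $\cF$, by
\[
M_n^{\eps,T}(G)=\int G(E,\ka_1,\ldots,\ka_n)\,|\chi_E^{n,\eps}\rangle\langle\chi_E^{n,\eps}|\,\rmd k_1\cdots\rmd k_n\,\rmd E.
\]
By (\ref{bounds}) and (\ref{fejer}) no mass escapes to infinity in $n$, $\ka_i$ or $E$. By Lemma~\ref{tight} and the proof of Lemma~\ref{compact}, for fixed $\eps$ and large $T$ all but an arbitrarily small part of the mass lies in a fixed finite-dimensional subspace of $\cF$. We may therefore choose a sequence $T\to\infty$ along which $M_n^{\eps,T}(G)$ converges in trace norm, for all $n$, all bounded continuous $G$ and all $\eps=1,\frac12,\frac13,\ldots$. We may also assume that the mean number of bosons with $u\leq\eps$ converges, say to $N(\eps)$.

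The limiting measures for $\eps'<\eps$ differ by at most $C(N(\eps)-N(\eps'))^{1/2}$, and $N(\eps)$ is monotone. So they converge as $\eps\to0$. We write the limit as $\varrho_n\,\rmd\nu_n$, where $\nu_n$ is a positive measure and $\varrho_n$ is a density matrix at each point. The sum of the $E$-marginals of the $\nu_n$ is the spectral measure of $\psi$.

Put $p_n=P-\sum_{i\leq n}\ka_i$ and $e_n=E-\sum_{i\leq n}\om_1(\ka_i)$. If $\phi\in{\rm Dom}(H(0))$ then (\ref{pull}) gives
\[
\langle(H(p_n)-e_n+{\textstyle\sum}u_i)\phi,a^n\chi_E\rangle=\langle\phi,a^n(H(P)-E)\chi_E\rangle-\sum_iv(k_i)\Big\langle\phi,\prod_{j\not=i}a(k_j)\chi_E\Big\rangle.
\]
Restrict $E$ and the $\ka_i$ to compact sets, and the $u_i$ to $(0,\eps]$. The right-hand side tends to $0$ in $L^2$ as $T\to\infty$ and then $\eps\to0$, by (\ref{fejer}) and because $\|\one(u\leq\eps)v\|\to0$. Since $\Gamma(\one(u>\eps))\to1$ strongly, we obtain $\varrho_n^{1/2}(H(p_n)-e_n)\phi=0$ almost everywhere. Letting $\phi$ run through a countable core, we conclude that $\varrho_n$ is supported in the eigenspace of $H(p_n)$ with eigenvalue $e_n$. In particular $\nu_n=0$ if $n\mu>E_1$. Moreover $w_n={\rm tr}(V(p_n)\varrho_n)$ satisfies
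\begin{equation}
(p_n,e_n,w_n)\in\cV\label{core}
\end{equation}
$\nu_n$-almost everywhere, because an average of points in a convex subset of $\R^m$ lies in that subset.

We next remove the distant bosons one at a time. Let $\pi$ be the map that forgets the last momentum variable. Define measures $m_l$ and functions $\overline{w}_l$ on $\R\times\R^{ml}$ by downward induction:
\begin{equation}
m_l=\nu_l+\pi_\ast m_{l+1},\qquad\overline{w}_lm_l=w_l\nu_l+\pi_\ast(\overline{w}_{l+1}m_{l+1}).\label{rec}
\end{equation}
Thus $\overline{w}_l$ is the mean velocity of the particle, given $E$ and the momenta of the $l$ distant bosons with the smallest values of $u$. Put $\beta_l=(\nabla\om_1(\ka_l)-\overline{w}_l)m_l$ for $l\geq1$.

Apply Lemma~\ref{virial} to the vectors $f(H(P))\psi$, which are also annihilated by $A_+$, and split the integral according to the number of bosons with $u\leq\eps$. The bounds on $|V|^2$ and on the powers of $N$ justify passage to the limit, and by (\ref{fejer}) the result is
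\[
\sum_{i_1<\cdots<i_r}\int G(E,\ka_{i_1},\ldots,\ka_{i_r})\,\rmd\beta_{i_r}=0
\]
for all $r\geq1$ and $G\in C_c(\R\times\R^{mr})$. The only term with $i_r\leq r$ is $\int G\,\rmd\beta_r$. By downward induction every $\beta_r$ vanishes, so $\overline{w}_r=\nabla\om_1(\ka_r)$. Consequently
\[
(p_l,e_l,\overline{w}_{l+1})=\Phi(p_{l+1},e_{l+1},\overline{w}_{l+1})
\]
$m_{l+1}$-almost everywhere, for all $l\geq0$. Since $\cV$ is invariant under $\Phi$ and convex in $w$, a last downward induction using (\ref{core}) and (\ref{rec}) shows that $(p_l,e_l,\overline{w}_l)\in\cV$ $m_l$-almost everywhere. This is the statement of the theorem when $l=0$, because $m_0$ is the spectral measure of $\psi$.
\end{proof}

We now restore the non-interacting bosons. Let $\cH_{\rm bd}\subseteq\cH$ be the direct integral of the pure point subspaces of the fibre operators. Its elements describe a dressed particle travelling along $\R^m$.

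\begin{theorem}\label{main}
Under Hypotheses 1 and 2, the operator $H(p)$ has no singular continuous spectrum for any $p$. The wave operators
\[
\Omega_\pm:\cH_{\rm bd}\otimes\Gamma(L^2(\R^d))\to\cH
\]
are unitary and satisfy $H\Omega_\pm=\Omega_\pm(H\otimes1+1\otimes\dG(\om))$. In particular the scattering operator $\Omega_+^\ast\Omega_-$ is unitary.
\end{theorem}

\begin{proof}
A vector of bounded energy in the singular subspace of $H(p)$ is annihilated by $A_+$, by Lemma~\ref{Apm}. A vector of bounded energy annihilated by $A_+$ lies in the pure point subspace, by Theorem~\ref{vacua}. So the singular and pure point subspaces coincide, and $\cK_+=\cH_{\rm bd}$. The same argument with the direction of time reversed gives $\cK_-=\cH_{\rm bd}$. It remains to apply Theorem~\ref{wave}.
\end{proof}

\Note The wave operators also intertwine the translations along $\R^m$ that preserve $W$. So for almost every $p$ the continuous part of $H(p)$ is an orthogonal sum indexed by the number $n\geq1$ of escaping bosons. On the $n$th summand it is multiplication by $e(p-\sum\ka_i)+\sum\om(k_i)$, where $e$ runs over the eigenvalues. This is the dynamical form of the decomposition of the essential spectrum discussed in the introduction.

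\begin{example}
Let $d=3$ and $g=\lambda\,\om^{-1/2}\rme^{-|\ka|^2-|q|^2}$, where $\lambda$ is any non-zero real number. Theorem~\ref{main} applies to a particle moving freely in a plane, and to a particle moving along a line in any bounded periodic potential. A sharp ultraviolet cut-off is excluded by Hypothesis~1.
\end{example}

\end{document}
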